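\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\cN}{\bar{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\csp}{\textsc{Connected Set Partition}}
\newcommand{\cds}{\textsc{Conditional Dominating Set}}
\newcommand{\vmc}{\textsc{Vertex Multicut}}
\newcommand{\tdtsp}{\textsc{Time-Dependent TSP}}

\title{Beyond $c^n$ in connected partition and domination problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give subexponential algorithms for problems that put arbitrary costs on large connected vertex sets.
For every $\eps>0$ we obtain a deterministic $O(2^{\eps n})$-time algorithm for:
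\begin{itemize}
\item partitioning a graph with $O(n)$ edges into connected sets of minimum total cost,
\item finding, in an arbitrary graph, a dominating set whose connected components have minimum total cost,
\item \vmc{} in arbitrary graphs, and \tdtsp{} in graphs with $O(n)$ edges.
\end{itemize}
In the first two problems the costs are polynomially bounded integers given by an oracle.
The sets may have up to $\delta n$ vertices, for a constant $\delta>0$ that does not depend on $n$.
The subexponential algorithms for \textsc{Set Cover} that followed the refutation of the Exponential Time Hypothesis
allow arbitrary sets only up to size $o(\log n)$.
\end{abstract}

\section{Introduction}

\heading{Notation and definitions.}
Unless stated otherwise, $G=(V,E)$ is an undirected graph on $n$ vertices, and $G[W]$ is its subgraph induced by $W$.
The set $\cN(W)$ consists of $W$ and all neighbours of its vertices, and $W$ \emph{dominates} the vertices of $\cN(W)$.
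A nonempty set $S$ is \emph{connected} if $G[S]$ is connected.
The \emph{volume} of $S$ is $\vol(S)=\sum_{v\in S}(1+\deg v)$.

Logarithms are binary and $[k]=\{1,\ldots,k\}$.
We write $\binom{n}{\le k}$ for the number of subsets of $[n]$ of size at most $k$.
It is at most $(en/k)^k$ for $1\le k\le n$.
In particular, for every $\eps>0$ there is $\eta>0$ with $\binom{n}{\le \eta n}\le 2^{\eps n}$ for all $n$.

A \emph{cost function} $c$ assigns an integer or $\infty$ to every connected set.
The sets of finite cost are called \emph{admissible}.
Finite costs are bounded in absolute value by a fixed polynomial in $n$.
We assume nothing else about $c$: it is given by an oracle, and a query counts as one step.

The \csp{} problem asks for the minimum total cost of a partition of $V$ into admissible sets.
In the \cds{} problem we are also given a set $T\subseteq V$.
Among all sets $W$ that dominate $T$, we minimize the sum of $c(C)$ over the connected components $C$ of $G[W]$.
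For $T=V$ this includes domination with a prescribed property of the components, a form of conditional domination \cite{hh}.
For $T=\emptyset$ it includes the vertex deletion problems whose condition is checked separately on each remaining component.

In \vmc{} we are given a list of pairs of distinct vertices and polynomially bounded positive integer vertex weights.
We must delete a set of minimum weight so that no component of the remaining graph contains a listed pair.
The \tdtsp{} problem is defined in Section~\ref{sec:tsp}.

\heading{Our results.}
Section~\ref{sec:partition} treats \csp{} in graphs with at most $dn$ edges.
For all $d$ and $\eps>0$ there is $\delta>0$ such that the problem can be solved in $O(2^{\eps n})$ time
whenever the admissible sets have at most $\delta n$ vertices (Theorem~\ref{thm:sparse}).

In Section~\ref{sec:dom} we prove the same bound for \cds{}, with no assumption on the graph (Theorem~\ref{thm:dom}).
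Some bound on the size of admissible sets is necessary here.
In a complete graph with $T=\emptyset$ the task is to find the cheapest of $\binom{n}{\le\delta n}$ sets, and every one of them has to be queried.
In both theorems $\delta$ can be decreased, so the oracle may take $2^{O(|S|)}$ time on a set $S$.
The cost of a set may thus depend, for example, on its chromatic number or its Hamiltonicity.

Sections~\ref{sec:multicut} and~\ref{sec:tsp} give two applications in which no size bound is needed.
For every $\eps>0$ we solve \vmc{} in $O(2^{\eps n})$ time in all graphs, and \tdtsp{} within the same time in graphs with $O(n)$ edges.

All our algorithms are deterministic.
They do not run in polynomial space.

These results fall short of the central open question of the area.
We do not obtain an $O((2-\eps)^n)$ algorithm for \textsc{Chromatic Number}, \textsc{Domatic Number} or general \textsc{Set Cover}.
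The sets in those problems need not be connected in any sparse graph, and our method depends on connectivity.

\heading{Motivation and previous work.}
Cygan, Pilipczuk and Wojtaszczyk \cite{cpw} broke the $2^n$ barrier for capacitated domination and for the two irredundance numbers,
and pointed to other problems that were still stuck at $2^n$.
Many of these are partition problems, for which inclusion--exclusion gives time $2^nn^{O(1)}$ \cite{bhk}.
In graphs of bounded degree the base can be lowered by an amount depending on the degree, for \textsc{Domatic Number} \cite{trimmed} and for \textsc{TSP} \cite{bhkktsp}.
\csp{} has also been studied as coalition formation in sparse networks \cite{voice}.
For unweighted \vmc{}, the fastest algorithm we know of is that of Lokshtanov, Saurabh and Such\'y \cite{lss}, which takes $O(1.987^n)$ time.

In October 2026 two preprints refuted the Exponential Time Hypothesis \cite{openai,anthropic}.
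The natural question is now which problems have no exponential barrier at all.
Gaspers \cite{gaspers} extended the refutation to weighted constraint satisfaction problems of linear total size.
Koana, Kumabe and Nederlof \cite{kkn} and Chen, Mao and Zhang \cite{cmz} solved \textsc{Set Cover} with sets of constant size in subexponential time.
The latter paper reaches sets of size $o(\log n)$, also for \textsc{Set Partitioning}, and leaves subexponential time open for larger sets.
We show that connectivity in a sparse graph allows the size to grow all the way to $\delta n$.

Our main tool, Lemma~\ref{lem:sum}, is a variant of the rational interpolation method of \cite{openai}, in the form stated in \cite[Theorem~2.2]{cmz}.
The routes of the factors, the window in a binomial distribution, the shared linear measurements and the Taylor expansions all come from that method.
Interpolating parity on the typical Hamming weights is an older idea, see e.g.\ \cite{aw}.
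Our variant treats two kinds of variables with two different windows.
We prove it in full, so our results do not depend on the preprints.
The main new step is the encoding in Section~\ref{ssec:cubic}, which cuts large sets into short pieces and needs both windows.
The sparsification in Section~\ref{sec:dom} uses the container argument of Kleitman and Winston \cite{kw}.
Containers were combined with the new algorithms before, in \cite{kkn}.

\section{\csp}\label{sec:partition}

\subsection{Summing a product of polynomials}\label{ssec:sum}

Fix integers $r,Q\ge 2$ and $s_1,s_2\ge 1$.
In this subsection they are constants, and the $O(\cdot)$ notation may depend on them.
Put $A=[r]^Q$ and $P=|A|=r^Q$.

Let $X$ be a set of $N$ Boolean variables, split into two \emph{classes} $X_1$ and $X_2$.
For each $a\in A$ we are given a multilinear polynomial $\Phi_a$ as the list of its coefficients, which are integers of $N^{O(1)}$ bits.
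The polynomial is written in a subset of $X$, called its \emph{scope}.
For $t=1,2$ we assume that:
\begin{itemize}
\item each scope contains at most $m_t$ variables of $X_t$;
\item the degrees of the polynomials $\Phi_a$ in the variables of $X_t$ sum to at most $d_t$.
\end{itemize}
Finally, each variable $v$ has a sign function $\omega_v:\{0,1\}\to\{-1,1\}$, and $\omega(x)=\prod_v\omega_v(x_v)$.
We want to compute
\[
Z=\sum_{x\in\{0,1\}^X}\omega(x)\prod_{a\in A}\Phi_a(x).
\]

\begin{lemma}\label{lem:sum}
Let $q$ be an integer with $1\le q\le N$ and $qQ\ge 2d_1s_1+2d_2s_2$, and let
\[
\kappa=2e^{-2s_1^2/Q}Pm_1+2e^{-2s_2^2/Q}Pm_2 .
\]
Then $Z$ can be computed in time
\[
(2eN/q)^q\cdot 2^{r(Q+2)\kappa}\cdot 2^{N/r+m_1+m_2}\cdot N^{O(1)}.
\]
\end{lemma}

\begin{proof}
We construct a univariate polynomial $f$ with $f(0)=Z$.
Near each of the points $1,\ldots,Q$ the sum defining $f$ will split into $r$ independent sums.

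\emph{Arranging the variables in matrices.}
Call two variables equivalent if they are in the same class and in the same scopes.
There are $O(1)$ equivalence classes.
Spread each of them as evenly as possible over $A$, and let $b(v)\in A$ be the \emph{position} that $v$ receives.
Every position then holds $N/P+O(1)$ variables.
From any one scope it holds at most $m_t/P+O(1)$ variables of $X_t$.

An \emph{incidence} is a pair $(a,v)$ with $v$ in the scope of $\Phi_a$.
We can place the incidences with $v\in X_t$ in $m_t/P+O(1)$ matrices, with rows and columns indexed by $A$,
so that $(a,v)$ occupies the entry $(a,b(v))$ of one matrix and no entry is used twice.
We say that these matrices are of class $t$.
For an assignment $x$, let $\bU_i(x)$ be the $i$-th matrix with $x_v$ in the entry of $(a,v)$ and zeros in the unused entries.
Thus $\Phi_a$ reads its arguments from row $a$ of the matrices, while column $b$ depends only on the variables at position $b$.

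\emph{Partial transpositions.}
For $j\in[Q]$ define a linear operator $\tau_j$ on rational $A\times A$ matrices by $(\tau_j\bU)_{a,b}=\bU_{a',b'}$,
where $a',b'$ arise from $a,b$ by exchanging their $j$-th coordinates.
These operators are commuting involutions.
We write $\tau_J=\prod_{j\in J}\tau_j$ and $K=\sum_j(I-\tau_j)/2$, where $I$ is the identity.

The space of $A\times A$ matrices is the $Q$-th tensor power of the space of $r\times r$ matrices, and $\tau_j$ transposes the $j$-th factor.
It has an orthogonal basis consisting of the tensor products of the matrices $e_{ll}$, $e_{ll'}+e_{l'l}$ and $e_{ll'}-e_{l'l}$, for $l<l'$.
Each basis matrix has at most $2^Q$ nonzero entries, all equal to $\pm1$.
If it has $k$ antisymmetric factors, then $K$ multiplies it by $k$ and $\tau_{[Q]}$ multiplies it by $(-1)^k$.

For a uniformly random basis matrix, $k$ is a sum of $Q$ independent bits and has mean $\theta=Q(r-1)/(2r)$.
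Call the matrix \emph{$t$-typical} if $|k-\theta|<s_t$.
By Hoeffding's inequality, at most $2e^{-2s_t^2/Q}P^2$ basis matrices are not $t$-typical.

At most $2s_t$ integers $k$ satisfy $|k-\theta|<s_t$.
Let $\pi_t$ be a rational polynomial of degree less than $2s_t$ with $\pi_t(k)=(-1)^k$ for all of them.
Expanding gives $\pi_t(K)=\sum_{|J|<2s_t}\gamma_{t,J}\tau_J$ with rational coefficients $\gamma_{t,J}$.
Define
\[
M_t(z)=\sum_{|J|<2s_t}\gamma_{t,J}\prod_{j\in J}\Big(1-\frac zj\Big)\,\tau_{[Q]\setminus J},
\qquad E_t=I-M_t(0).
\]
These operators have three properties.
\begin{enumerate}
\item[(i)] $M_t(z)$ has degree less than $2s_t$ in $z$.
\item[(ii)] $E_t\bU$ is a fixed linear function of the inner products of $\bU$ with the basis matrices that are not $t$-typical.
Indeed, $M_t(0)=\tau_{[Q]}\pi_t(K)$, so $E_t$ is diagonal in our basis and vanishes on the $t$-typical matrices.
\item[(iii)] For $j\in[Q]$, row $a$ of $M_t(j)\bU$ depends only on the columns $b$ of $\bU$ with $b_j=a_j$.
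Indeed, only the terms with $j\notin J$ survive at $z=j$, and each of them exchanges the $j$-th coordinates.
\end{enumerate}

Let $\sigma(x)$ list the inner products of each matrix $\bU_i(x)$, of class $t$ say, with all basis matrices that are not $t$-typical.
This vector has at most $\kappa+O(1)$ entries.
Each entry is a sum of at most $2^Q$ terms of the form $\pm x_v$.
By (ii), $\sigma(x)$ determines all the matrices $E_t\bU_i(x)$.

\emph{The polynomial $f$.}
Replace each matrix $\bU_i(x)$ of class $t$ by
\[
M_t(z)\bU_i(x)+E_t\bU_i(x),
\]
and let every $\Phi_a$ read its arguments from the same entries as before.
This turns the sum defining $Z$ into a polynomial $f(z)$ with $f(0)=Z$.
By (i), $\deg f\le 2d_1s_1+2d_2s_2<Q(q+1)$.
By Hermite interpolation it suffices to compute $f(j+h)\bmod h^{q+1}$ for each $j\in[Q]$.

\emph{The expansion at $j$.}
Fix $j$, work in $\mathbb{Q}[h]/(h^{q+1})$, and write $M_t(j+h)=M_t(j)+hM'_t(h)$.
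For two assignments $x,x'$, let $g(x,x')$ be $\omega(x)\prod_a\Phi_a$ evaluated on the matrices
\[
M_t(j)\bU_i(x)+E_t\bU_i(x)+hM'_t(h)\bU_i(x').
\]
Then $f(j+h)=\sum_xg(x,x)$.
Every occurrence of $x'$ comes with a factor $h$, so $g$ has degree at most $q$ in $x'$.
Let $\mathbf 1_Y$ be the indicator vector of $Y\subseteq X$.
M\"obius inversion in the second argument gives
\[
f(j+h)=\sum_{\substack{Y\subseteq Y'\subseteq X\\|Y'|\le q}}(-1)^{|Y'\setminus Y|}
\sum_{x}g(x,\mathbf 1_Y)\prod_{v\in Y'}x_v .
\]
There are at most $(2eN/q)^q$ pairs $(Y,Y')$.
Fix one of them.

Split $X$ into $r$ parts according to the $j$-th coordinate of the position.
Each part has $N/r+O(1)$ variables.
We have $\sigma(x)=\sigma_1+\cdots+\sigma_r$, where $\sigma_p$ is the contribution of part $p$.
The entries of $\sigma_p$ are integers in $[-2^Q,2^Q]$, so we can enumerate all $O(2^{r(Q+2)\kappa})$ possible values of $(\sigma_1,\ldots,\sigma_r)$.

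Once these values are fixed, the matrices $E_t\bU_i(x)$ are known.
By (iii), the value of $\Phi_a$ then depends only on the variables in part $a_j$.
The signs, the monomial $\prod_{v\in Y'}x_v$ and the conditions on $\sigma_1,\ldots,\sigma_r$ also split over the parts.
The sum over the assignments $x$ with the given values is therefore a product of $r$ sums, one for each part.
Each of these has $O(2^{N/r})$ terms, and one term can be evaluated in $2^{m_1+m_2}N^{O(1)}$ time.
All rational numbers that occur have $N^{O(1)}$ bits, and the claimed bound follows.
\end{proof}

\subsection{Graphs of maximum degree 3}\label{ssec:cubic}

We shall cut every large set of a solution into connected pieces of about $w$ vertices.
A piece can be described with few bits per vertex, and these bits are used to check the cost of the set.
A piece also stays close to any one of its vertices, which makes disjointness cheap to check.

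\begin{lemma}\label{lem:pieces}
Let $G$ have maximum degree at most $3$, and let $w$ be a positive integer.
\begin{enumerate}
\item Every connected set with at least $w$ vertices can be partitioned into connected sets with between $w$ and $3w$ vertices.
\item A connected set with at most $3w$ vertices is determined by any one of its vertices together with a string of $9w$ bits.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, root a spanning tree of the set at a leaf, so that every vertex has at most two children.
While the tree has more than $3w$ vertices, cut off a minimal subtree with at least $w$ vertices.
This subtree has at most $2w-1$ vertices, so more than $w$ remain.

For the second claim, run breadth-first search in the set from the given vertex.
For each visited vertex write three bits that say which of its neighbours are in the set, and pad the string with zeros.
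\end{proof}

\begin{lemma}\label{lem:cubic}
For every $\eps>0$ there is $\delta>0$ such that \csp{} can be solved in $O(2^{\eps n})$ time,
provided that $G$ has maximum degree at most $3$ and every admissible set has at most $\delta n$ vertices.
\end{lemma}

\begin{proof}
Let $Q$ be a large constant, to be chosen at the end.
We assume that $n$ is large in terms of $Q$.
Except in polynomial factors, the $O(\cdot)$ notation in this proof hides absolute constants.
Put
\[
r=Q,\quad A=[r]^Q,\quad P=Q^Q,\quad w=\lceil Q^{2/3}\rceil,\quad \delta=1/P,\quad \nu=\lceil n/P\rceil .
\]
Partition $V$ arbitrarily into \emph{blocks} $B_a$, $a\in A$, of size at most $\nu$.
Let $B_a^+$ be the set of vertices at distance at most $3w$ from $B_a$.
Then $|B_a^+|\le 2^{3w+2}\nu$.

\emph{Profiles.}
Consider a partition of $V$ into admissible sets.
Call a set \emph{small} if it has fewer than $w$ vertices, and \emph{large} otherwise.
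Distribute the large sets greedily into $P$ \emph{groups}, indexed by $A$, so that each group covers at most $2\nu$ vertices.
Cut each large set into \emph{pieces} using Lemma~\ref{lem:pieces}.
In every piece and every small set choose one vertex as its \emph{root}.
The \emph{profile} of the partition consists of the following integers, for $a,b\in A$:
\begin{itemize}
\item $n_{ab}$, the number of pieces of group $b$ rooted in $B_a$;
\item $u_a$, the total size of the pieces and small sets rooted in $B_a$;
\item $\alpha_a$, the total cost of the small sets rooted in $B_a$;
\item $\beta_b$, the total cost of the sets in group $b$.
\end{itemize}
They satisfy
\begin{equation}\label{eq:profile}
\sum_{a,b}n_{ab}\le \frac nw,\qquad \sum_bn_{ab}\le\nu,\qquad \sum_an_{ab}\le\frac{2\nu}{w},\qquad \sum_au_a=n .
\end{equation}
As $P$ is a constant, there are polynomially many candidates for a profile that satisfy \eqref{eq:profile}, and we try them all.
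For each candidate we define a number $Z\ge0$ with two properties.
If the candidate is the profile of a partition, then $Z>0$.
If $Z>0$, then there is a partition of cost $\sum_a\alpha_a+\sum_b\beta_b$.
The answer is the least such cost over the candidates with $Z>0$.

\emph{The variables.}
The class $X_2$ has a variable $x_v$ for each vertex $v$.
The class $X_1$ consists of a string $y_{ab}$ for each pair $a,b\in A$, of length
\[
\Big\lceil\log\binom{\nu}{n_{ab}}\Big\rceil+9wn_{ab}.
\]
This string names a set of $n_{ab}$ roots in $B_a$ and gives $9w$ bits for each root.
It is \emph{valid} if it describes, as in Lemma~\ref{lem:pieces}, a list of $n_{ab}$ connected sets with these roots and at most $3w$ vertices each.
We write $y$ for the collection of all the strings.

\emph{The polynomials.}
We say that $y$ is \emph{good at $b$} if the following hold:
the strings $y_{ab}$, $a\in A$, are valid;
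the sets they list are pairwise disjoint;
and the union of these sets has a partition into admissible sets of total cost $\beta_b$.

We say that $D\subseteq B_a^+$ \emph{fits $y$ at $a$} if the following hold:
$|D|=u_a$;
the strings $y_{ab}$, $b\in A$, are valid;
and $D$ is the disjoint union of the sets they list and of some admissible sets of total cost $\alpha_a$.

Let $\Phi_a$ be the multilinear polynomial that, for Boolean $y$, equals
\[
\sum_{D\text{ fits }y\text{ at }a}\ \prod_{v\in D}x_v
\]
if $y$ is good at $a$, and equals $0$ otherwise.
Its scope consists of the variables $x_v$ with $v\in B_a^+$ and the strings $y_{ab}$ and $y_{ba}$ with $b\in A$.
Put
\[
Z=\sum_{x,y}\ \prod_{v\in V}(-1)^{1-x_v}\prod_{a\in A}\Phi_a(x,y).
\]

By inclusion--exclusion, $Z$ counts the tuples $(y,(D_a)_{a\in A})$ in which $y$ is good everywhere, $D_a$ fits $y$ at $a$, and the sets $D_a$ cover $V$.
A partition with the given profile yields such a tuple:
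$y$ lists its pieces, and $D_a$ is the union of the pieces and small sets rooted in $B_a$.

Conversely, take a tuple counted by $Z$.
Since $\sum_a|D_a|=n$, the sets $D_a$ partition $V$.
So $V$ is the disjoint union of all sets listed by $y$ and of admissible sets of total cost $\sum_a\alpha_a$.
For each $b$, replace the sets listed by the strings $y_{ab}$, $a\in A$, with the admissible sets that exist because $y$ is good at $b$.
This gives a partition of the required cost.

\emph{Sizes and degrees.}
By the first condition in \eqref{eq:profile} and since $P^2\nu\le 2Pn$,
\[
\prod_{a,b}\binom{\nu}{n_{ab}}\le\binom{P^2\nu}{\le n/w}\le(2ePw)^{n/w}.
\]
Hence
\[
|X_1|\le \frac nw\log(2ePw)+9n+P^2=O(nQ^{1/3}\log Q),
\]
and the same estimate holds for $N=|X_1|+n$.
Each variable of $X_1$ is in at most two scopes, so we can take $d_1=2|X_1|$.
The polynomial $\Phi_a$ has degree at most $u_a$ in $X_2$, so we can take $d_2=n$.

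For fixed $a$, each of the sums $\sum_bn_{ab}$ and $\sum_bn_{ba}$ is at most $\nu$.
The corresponding products of binomial coefficients are therefore at most $\binom{P\nu}{\le\nu}\le(eP)^\nu$.
So we can take
\[
m_1=O(\nu Q\log Q),\qquad m_2=2^{3w+2}\nu .
\]

Whether a set has a partition into admissible sets of a given total cost can be decided by dynamic programming over its subsets.
We need this only for subsets of $B_a^+$ and for unions of at most $2\nu/w$ sets of size at most $3w$.
All coefficients of the polynomials $\Phi_a$ can thus be computed in $2^{O(m_1+m_2)}n^{O(1)}$ time.

\emph{Running time.}
Apply Lemma~\ref{lem:sum} with
\[
s_1=\lceil\sqrt Q\log Q\rceil,\qquad s_2=\lceil2\sqrt{Qw}\rceil .
\]
We have $d_1s_1/Q=O(nQ^{-1/6}\log^2Q)$ and $d_2s_2/Q=O(nQ^{-1/6})$.
So we can choose $q=\Theta(nQ^{-1/6}\log^2Q)$, which is less than $n$ for large $Q$.
Then $N/q=O(\sqrt Q)$, and
\[
(2eN/q)^q=2^{O(nQ^{-1/6}\log^3Q)}.
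\]
Next,
\[
\kappa=O(n)\cdot\big(e^{-2\log^2Q}\,Q\log Q+e^{-8w}2^{3w}\big),
\]
so $r(Q+2)\kappa=O(n/Q)$.
Finally, $N/r=O(nQ^{-2/3}\log Q)$, and $m_1+m_2=O(n/Q)$ because $P=Q^Q$.
The whole algorithm takes $2^{O(nQ^{-1/6}\log^3Q)}n^{O(1)}$ time, which is $O(2^{\eps n})$ when $Q$ is large enough.
\end{proof}

This proof uses both windows.
The wide scopes of the variables $x_v$ call for $s_2$ of order $\sqrt{Qw}$, which contributes about $n\sqrt{w/Q}$ to $q$.
With the same window, the strings $y_{ab}$ would contribute at least about $n\sqrt{Q/w}$.
No choice of $w$ makes both terms small.

\subsection{From maximum degree 3 to sparse graphs}

We first measure the sets by their volume.

\begin{lemma}\label{lem:volume}
For every $\eps>0$ there is $\delta>0$ such that \csp{} can be solved in $O(2^{\eps M})$ time,
given an integer $M\ge\vol(V)$ such that every admissible set has volume at most $\delta M$.
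The finite costs may be polynomial in $M$.
\end{lemma}

\begin{proof}
Replace each vertex $v$ by a path on $1+\deg v$ vertices, and attach the edges at $v$ to distinct vertices of this path.
For an admissible set $S$, the union of the paths of its vertices is connected and has $\vol(S)$ vertices.
Give this union the cost $c(S)$.
Add $M-\vol(V)$ isolated vertices, each admissible with cost $0$, and let no other set be admissible.
The new instance has the same optimum, $M$ vertices and maximum degree at most $3$.
Apply Lemma~\ref{lem:cubic}.
\end{proof}

A partition contains only a few sets of large volume, and these can be guessed.

\begin{theorem}\label{thm:sparse}
For all $d\in\mathbb N$ and $\eps>0$ there is $\delta>0$ such that \csp{} can be solved in $O(2^{\eps n})$ time,
provided that $G$ has at most $dn$ edges and every admissible set has at most $\delta n$ vertices.
\end{theorem}

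\begin{proof}
Put $M=(2d+1)n$, and take $\delta_0$ from Lemma~\ref{lem:volume} for the exponent $\eps/(3(2d+1))$.
An optimal partition has fewer than $1/\delta_0$ sets of volume greater than $\delta_0M$.
There are at most $\binom{n}{\le\delta n}^{1/\delta_0}$ ways to choose them, which is at most $2^{\eps n/3}$ for small $\delta$.
For each choice of pairwise disjoint admissible sets, delete them from $G$.
Then apply Lemma~\ref{lem:volume} to the remaining graph and its admissible sets of volume at most $\delta_0M$.
\end{proof}

\section{\cds}\label{sec:dom}

\subsection{Sparse graph reduction}

The graph may now be dense.
The next lemma replaces it by a short list of sparse graphs that together preserve the components of all induced subgraphs.

\begin{lemma}\label{lem:sparsify}
Let $D\ge 6$ be an integer.
In $\binom{n}{\le 3n/D}^2n^{O(1)}$ time one can list at most $\binom{n}{\le 3n/D}^2$ triples $(F,U,H)$,
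where $F\subseteq U\subseteq V$ and $H$ is a subgraph of $G$ with vertex set $U$ and at most $2Dn$ edges, such that:
\begin{enumerate}
\item each vertex of $U$ dominates at most $D$ vertices outside $\cN(F)$;
\item if $F\subseteq W\subseteq U$, then the components of $G[W]$ and $H[W]$ have the same vertex sets;
\item every $W\subseteq V$ satisfies $F\subseteq W\subseteq U$ for some listed triple.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an order of $V$.
We try all pairs of sets $F,F'\subseteq V$ of size at most $3n/D$.

For $v\in\cN(F)\setminus F$, the \emph{parent} of $v$ is its first neighbour in $F$.
The \emph{home} of $v\in\cN(F)$ is the component of $G[F]$ that contains $v$ or its parent.
An edge is \emph{crossing} if both its ends are in $\cN(F)$ and have different homes.
Define three sets:
\begin{itemize}
\item $U_0$ consists of the vertices that dominate at most $D$ vertices outside $\cN(F)$;
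\item $U_1$ consists of the vertices of $U_0$ that have no crossing edge to $F'$;
\item $U$ consists of the vertices of $U_1$ that have at most $D$ crossing edges to $U_1$.
\end{itemize}
We discard the pair unless $F\subseteq U$.
Otherwise $H$ consists of the following edges of $G[U]$:
a spanning forest of $G[F]$, the edges from vertices to their parents, the crossing edges, and the edges with an end outside $\cN(F)$.
Their number is at most $n+Dn/2+Dn\le 2Dn$.

The first property holds by the definition of $U_0$.
For the second, consider an edge of $G[W]$ that is not in $H$.
Its ends lie in $\cN(F)$ and have the same home.
Since $F\subseteq W$, they are connected in $H[W]$ through that home.

For the third property, fix $W$ and start with $F=\emptyset$.
While some vertex of $W$ dominates more than $D$ vertices outside $\cN(F)$, add it to $F$.
This takes at most $n/D$ steps.
Next, while two components of $G[F]$ are joined in $G[W]$ by a path with at most three edges, add the inner vertices of this path to $F$.
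Each such step adds at most two vertices and decreases the number of components.
In the end $F\subseteq W\subseteq U_0$ and $|F|\le 3n/D$.
Moreover, $G[W]$ has no crossing edge, since such an edge would give a path with at most three edges between two homes.

Now start with $F'=\emptyset$.
While some vertex of $W$ has more than $D$ crossing edges to the current set $U_1$, add it to $F'$.
Each step removes more than $D$ vertices from $U_1$, so $|F'|\le n/D$.
No vertex of $W$ is ever removed, because $G[W]$ has no crossing edge.
When the process stops we have $W\subseteq U$.
\end{proof}

\subsection{From \csp{} to \cds{}}

Fix a triple $(F,U,H)$ from Lemma~\ref{lem:sparsify}.
We construct a graph $\hat H$ with three kinds of vertices:
\begin{itemize}
\item the vertices of $U$;
\item a vertex for every edge of $H$, adjacent to the two ends of that edge;
\item a \emph{token} for every $v\in T\setminus\cN(F)$, adjacent to the vertices of $U$ that dominate $v$ in $G$.
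\end{itemize}
It has at most $(2D+2)n$ vertices and $5Dn$ edges, so its total volume is at most $M=14Dn$.

Let $C\subseteq U$ be admissible in $G$ and connected in $H$.
A \emph{cluster on $C$} consists of $C$, all edges of $H$ incident with $C$, and any set of tokens adjacent to $C$.
It is connected in $\hat H$, and we give it the cost $c(C)$.
Every single element of $(U\setminus F)\cup E(H)$ is also admissible in $\hat H$, with cost $0$.
If a single vertex is admissible in both ways, it gets the smaller cost and is treated accordingly.
No other set is admissible.

\begin{lemma}\label{lem:corr}
The optimum of \csp{} in $\hat H$ equals the minimum cost of a set $W$ that dominates $T$ and satisfies $F\subseteq W\subseteq U$.
\end{lemma}

\begin{proof}
Given such a set $W$ of finite cost, take a cluster on each component of $H[W]$, giving every token to one component adjacent to it.
These clusters are disjoint.
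The elements they miss lie in $(U\setminus F)\cup E(H)$, and we take them as singletons.
By Lemma~\ref{lem:sparsify}, the resulting partition costs at most as much as $W$.

Conversely, given a partition, let $W$ be the union of the sets $C$ over its clusters.
The vertices of $F$ and the tokens can be covered only by clusters.
Hence $F\subseteq W$ and $W$ dominates $T$.
No edge of $H$ joins two of the sets $C$, since both clusters would contain that edge.
So these sets are the components of $H[W]$, and thus of $G[W]$.
The cost of $W$ equals the cost of the partition.
\end{proof}

\begin{theorem}\label{thm:dom}
For every $\eps>0$ there is $\delta>0$ such that \cds{} can be solved in $O(2^{\eps n})$ time in every graph,
provided that every admissible set has at most $\delta n$ vertices.
\end{theorem}

\begin{proof}
Choose $D$ so that Lemma~\ref{lem:sparsify} lists at most $2^{\eps n/4}$ triples.
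By that lemma and Lemma~\ref{lem:corr}, it suffices to solve \csp{} in $\hat H$ for each triple.
Take $\delta_0$ from Lemma~\ref{lem:volume} for the exponent $\eps/(56D)$, so that one application with $M=14Dn$ takes $O(2^{\eps n/4})$ time.

An optimal partition of $\hat H$ has fewer than $1/\delta_0$ sets of volume greater than $\delta_0M$.
Call them \emph{heavy}, and list them in any order.
We may assume that each heavy cluster contains all tokens adjacent to it that are not in an earlier heavy cluster.
Indeed, moving tokens in this way increases neither the cost of the partition nor the volume of any set that is not heavy.

The heavy sets are then determined by a list of fewer than $1/\delta_0$ items.
Each item is a subset of $U$ of size at most $\delta n$, or a single element of $\hat H$.
For small $\delta$ there are at most $2^{\eps n/4}n^{O(1)}$ such lists.
For each list that gives pairwise disjoint admissible sets, delete these sets from $\hat H$.
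Then apply Lemma~\ref{lem:volume} to the remaining admissible sets of volume at most $\delta_0M$.
The total time is $2^{3\eps n/4}n^{O(1)}$.
\end{proof}

\section{\vmc}\label{sec:multicut}

Call a set $W$ \emph{feasible} if no component of $G[W]$ contains a listed pair.
\vmc{} amounts to finding the maximum weight of a feasible set.
The components of an optimal set may be too large for Theorem~\ref{thm:dom}.
There are few large components, however, so we can give them labels.
We choose the boundary between small and large at a scale where few vertices lie.

\begin{theorem}\label{thm:multicut}
For every $\eps>0$, \vmc{} can be solved in $O(2^{\eps n})$ time.
\end{theorem}

\begin{proof}
Choose $\eta>0$ with $\binom{n}{\le\eta n}\le2^{\eps n/3}$, and put $\delta_0=1$.
Given $\delta_i$, let $b_i=\lfloor1/\delta_i\rfloor$, and let $\delta_{i+1}<\delta_i$ be a positive constant for which Theorem~\ref{thm:dom} holds with the exponent $\eps/(3(b_i+1))$.

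Let $W$ be a feasible set of maximum weight.
The intervals $(\delta_{i+1}n,\delta_in]$ are disjoint.
So for some $i<\lceil1/\eta\rceil$, the components of $G[W]$ with size in this interval cover at most $\eta n$ vertices.
Guess $i$ and the union $Y$ of these components, check that $Y$ is feasible, and put $V'=V\setminus\cN(Y)$.
We have $W\setminus Y\subseteq V'$.
All components of $G[W\setminus Y]$ have at most $\delta_{i+1}n$ vertices, except for at most $b_i$ large ones.

Construct a graph $G'$ on $V'\times\{0,1,\ldots,b_i\}$, calling the second coordinate a \emph{label}.
It has the following edges:
\begin{itemize}
\item $(u,0)(v,0)$, if $uv\in E$;
\item $(u,\ell)(v,\ell')$ for $\ell\ne\ell'$, if $u=v$ or $uv\in E$;
\item $(u,\ell)(v,\ell)$ for $\ell\ge1$, if $\{u,v\}$ is a listed pair.
\end{itemize}
Every single vertex with a positive label is admissible.
A connected set of vertices with label $0$ is admissible if it has at most $\delta_{i+1}n$ vertices and contains no listed pair.
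No other set is admissible.
The cost of an admissible set is minus its weight.

Consider a set of finite cost in the instance of \cds{} given by $G'$ and $T=\emptyset$.
It spans no edge of the second or third kind.
So it uses each vertex of $V'$ at most once, and vertices adjacent in $G$ get equal labels.
Its projection to $V'$ is therefore feasible, and stays feasible after adding $Y$.
Conversely, $W\setminus Y$ arises in this way: give label $0$ to its small components and distinct positive labels to its large ones.

Pad $G'$ with inadmissible isolated vertices to exactly $(b_i+1)n$ vertices.
Theorem~\ref{thm:dom} solves this instance in $O(2^{\eps n/3})$ time, and there are $O(2^{\eps n/3})$ guesses.
\end{proof}

\section{\tdtsp}\label{sec:tsp}

In this problem we are given a directed graph, a starting vertex, and a time horizon polynomial in $n$.
For each arc and each integer departure time we are given an integer travel time.
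Each vertex also has a set of times at which it may be reached.
We ask for the earliest return time of a Hamiltonian cycle that leaves the starting vertex at time $0$.

The dynamic programming of Held and Karp \cite{hk} solves this problem in $2^nn^{O(1)}$ time.
A direct encoding by local constraints would store a time of $\Theta(\log n)$ bits at every vertex.
Theorem~\ref{thm:sparse} lets us store only a constant number of times.

\begin{theorem}
For all $d\in\mathbb N$ and $\eps>0$, \tdtsp{} can be solved in $O(2^{\eps n})$ time in graphs with at most $dn$ arcs.
\end{theorem}

\begin{proof}
Take $\delta\le\eps/3$ from Theorem~\ref{thm:sparse} for the exponent $\eps/3$.
For large $n$, an optimal tour splits into $k\le2/\delta$ consecutive segments of at most $\delta n$ vertices.
Guess the first vertices $v_1,\ldots,v_k$ of the segments, where $v_1$ is the starting vertex.
Guess also the times $t_1=0,t_2,\ldots,t_k$ at which they are reached, and the return time $t_{k+1}$.
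Put $v_{k+1}=v_1$.
There are polynomially many guesses.

Call a set $S$ admissible, with cost $0$, if it has at most $\delta n$ vertices, contains exactly one of $v_1,\ldots,v_k$, say $v_i$, and can be traversed as follows.
We start from $v_i$ at time $t_i$, visit each vertex of $S$ once, and then move to $v_{i+1}$, arriving at time $t_{i+1}$ and respecting the allowed times throughout.
Such a set is connected in the underlying undirected graph.
Admissibility can be tested in $2^{\delta n}n^{O(1)}$ time by dynamic programming.

A partition of $V$ into admissible sets exists exactly when some tour agrees with the guess.
We test this by Theorem~\ref{thm:sparse}, and return the least $t_{k+1}$ over the successful guesses.
The total time is $2^{2\eps n/3}n^{O(1)}$.
\end{proof}

\end{document}
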